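\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Optimal parameters for discrete nudging]{Optimal parameters for a discrete data assimilation scheme for the 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the parameters for which the discrete-in-time nudging scheme of Foias, Mondaini and Titi recovers the solutions of the periodic 2D Navier-Stokes equations. Let $G$ be the Grashof number, $\beta$ the nudging parameter, $h$ the mesh size and $\kappa$ the time between measurements, all nondimensional. For a class of interpolants that includes smoothed local averages and square Fourier truncations, the error decays exponentially, up to a multiple of the measurement error, if $\beta\gtrsim G$, $\beta h^2\lesssim1$, $\beta\kappa\lesssim1$ and $\kappa\beta^{1/2}G\lesssim1$. Each of the four conditions is also necessary. The optimal scales are therefore $h\sim G^{-1/2}$ and $\kappa\sim G^{-3/2}$. For general interpolants we lose a factor $(\log\beta)^{1/2}$. With no-slip boundary conditions, we replace conditions that were exponential in $G$ by polynomial ones.
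\end{abstract}

\maketitle

\section{Introduction}

Data assimilation reconstructs the state of a system from its governing equations and from coarse measurements. In the nudging approach of Azouani, Olson and Titi \cite{AOT}, the measurements enter the model through a feedback term. Foias, Mondaini and Titi \cite{FMT} extended this approach to noisy measurements taken at discrete times $t_n$. Let $u$ be an unknown solution of the 2D Navier-Stokes equations
\begin{equation}\label{NSE}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=f,\qquad\nabla\cdot u=0 .
\end{equation}
Their scheme computes a divergence-free field $v$ by solving, for $t_n\le t<t_{n+1}$,
\begin{equation}\label{introscheme}
\partial_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla\tilde\pi=f-\beta\big(I_hv(t_n)-I_hu(t_n)-\eta_n\big).
\end{equation}
Here $I_h$ is an interpolant with spatial resolution $h$, $\eta_n$ is the measurement error, $\beta>0$ is the nudging parameter, and $t_{n+1}-t_n\le\kappa$. We use units in which $\nu$ and the first Stokes eigenvalue equal $1$, and we denote the Grashof number by $G$.

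The main result of \cite{FMT}, its Theorem 4.2, bounds the asymptotic $H^1$ error by a multiple of the $H^1$ size of the noise. In the periodic case its hypotheses include $\beta\gtrsim G^2\log G$, $\beta h^2\lesssim1$ and $\kappa\lesssim\beta^{-3}$. In the no-slip case they are exponential in $G^4$. Celik and Olson \cite{CO} treated $L^2$ and Gaussian noise in the periodic case. Their proof again uses $\beta\gtrsim G^2\log G$, together with $\kappa\lesssim\beta^{-3/2}$. Larios, Pei and Victor \cite{LPV} studied a variant with a shortened feedback window, under conditions similar to those of \cite{FMT}.

More is known for continuous measurements. By \cite{AOT}, it suffices that $h^{-2}\gtrsim\beta\gtrsim G\log G$ in the periodic case, and that $h^{-2}\gtrsim\beta\gtrsim G^2$ in the no-slip case. The logarithm is absent from the bound of Jones and Titi on determining modes \cite{JT}, and from the bound for the continuous direct insertion of Fourier modes \cite{OT}. Direct insertion at discrete times is a different algorithm, for which we refer to \cite{HOT,COT}.

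The purpose of this paper is to find the true range of parameters for \eqref{introscheme}. Consider the periodic case with $G\ge1$, and with initial data and noise of size at most $G$. We prove in Theorem \ref{thmMain} that the scheme works if
\begin{equation}\label{four}
\beta\ge CG,\qquad\beta h^2\le c,\qquad\beta\kappa\le c,\qquad\kappa\beta^{1/2}G\le c,
\end{equation}
provided that $I_h$ has the usual approximation and stability properties in $L^{4/3}$ and $L^4$. The last inequality is a CFL condition: between two measurements, a flow of speed $G$ must not travel farther than the length $\beta^{-1/2}$. In Theorem \ref{thmSharp} we prove that each inequality in \eqref{four} is necessary, up to its constant. The conditions on $\beta$ and $\kappa$ are necessary even if the entire velocity field is measured without error. The resulting scales compare as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
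\begin{tabular}{l|c|c}
periodic case & $\beta$ and $h^{-2}$ & $\kappa^{-1}$\\ \hline
\cite{FMT} & $G^2\log G$ & $G^6\log^3G$\\
proof in \cite{CO} & $G^2\log G$ & $G^3\log^{3/2}G$\\
\cite{AOT}, continuous measurements & $G\log G$ & --\\
Theorem \ref{thmMain}(a), all interpolants of \cite{FMT} & $G\log^{1/2}G$ & $G^{3/2}\log^{3/4}G$\\
Theorem \ref{thmMain}(b) & $G$ & $G^{3/2}$\\
necessary, by Theorem \ref{thmSharp} & $G$ & $G^{3/2}$
\end{tabular}
\end{center}

In Theorem \ref{thmEnergy} we consider noise that is bounded only in $L^2$. In the periodic case, the error is bounded by the noise times a constant independent of $G$ as soon as $\beta\gtrsim G\log^2G$. In the no-slip case, we obtain convergence under the conditions of \cite{AOT} on $\beta$ and $h$, with $\kappa\sim G^{-3}$.

Three questions remain open here. We do not know whether the logarithmic factor in Theorem \ref{thmMain}(a) can be removed. At the threshold $\beta\sim G$, our bound on the amplification of the noise is $e^{CG}$, and we do not claim that this is sharp. Finally, we do not claim that the no-slip conditions are optimal.

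The sufficiency proof rests on two observations. First, the delayed feedback equals an instantaneous feedback with a slightly larger gain, plus a remainder that viscosity can absorb. Second, no logarithm appears when the error in the vorticity is measured in $L^{4/3}$. We also use Nash's smoothing estimate \cite{Nash}, and the device of Yudovich \cite{Yud} of tracking the growth of $L^q$ constants in $q$. The necessity of the condition on $\beta$ rests on Vishik's unstable vortex \cite{Vishik}, in the form given in \cite{CFMS}. This vortex was transferred to viscous problems by Albritton, Bru\'e and Colombo \cite{ABC}. Kostianko, Ilyin, Stone and Zelik \cite{KISZ} used it to bound attractor dimensions from below.

Section \ref{secSetting} fixes the functional setting and gives uniform bounds on the attractor. Section \ref{secAlg} describes the algorithm and the interpolants. The convergence theorems are proved in Section \ref{secAsymp}, and their optimality in Section \ref{secSharp}.

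\section{Mathematical setting of the 2D Navier-Stokes equations}\label{secSetting}

We work either on the torus $\Omega=(\mathbb R/2\pi\mathbb Z)^2$, with velocities of zero mean, or in a smooth bounded domain with no-slip boundary conditions. We normalize $\nu=\lambda_1=1$, where $\lambda_1$ is the first Stokes eigenvalue. To restore dimensions, replace $\beta$, $\kappa$, $h$ by $\beta/(\nu\lambda_1)$, $\nu\lambda_1\kappa$, $\lambda_1^{1/2}h$.

As usual \cite{CF}, $H$ and $V$ are the spaces of solenoidal $L^2$ and $H^1$ fields, and $P$ is the orthogonal projection onto $H$. We set $A=-P\Delta$ and $B(u,v)=P(u\cdot\nabla v)$, and we write $\|\cdot\|_q$ for the norm of $L^q$. The force $f\in H$ does not depend on time, and $G=\|f\|_2$. The letters $C$ and $c$ denote large and small positive constants, respectively. They depend at most on the interpolation constants of Section \ref{secAlg}.

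Every trajectory $u$ in the global attractor $\mA$ satisfies, for $s\le t$,
\begin{equation}\label{energy}
\|u(t)\|_2\le G,\qquad\int_s^t\|\nabla u\|_2^2\le G^2(1+t-s).
\end{equation}
In the periodic case it also satisfies
\begin{equation}\label{enstrophy}
\|\nabla u(t)\|_2\le G,\qquad\int_s^t\|Au\|_2^2\le G^2(1+t-s).
\end{equation}
We put $M_1=\sup_{u\in\mA}\|\nabla u\|_2$. The bound on $M_1$ used in \cite{FMT} in the no-slip case is of order $Ge^{G^4/2}$.

We use Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$. On the torus, $P$ is bounded on $L^q$ for $1<q<\infty$. For solenoidal $w$ of zero mean and $2\le q<\infty$, we have
\[
\|w\|_q\le Cq^{1/2}\|\nabla w\|_2,\qquad\|\nabla w\|_q\le Cq\|\curl w\|_q .
\]
We also have $\|w\|_\infty\le C\|\nabla w\|_4$ and $\|w\|_4\le C\|\nabla w\|_{4/3}\le C\|\curl w\|_{4/3}$. We denote by $J_\delta$ a standard even mollifier at scale $\delta\le1$.

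\begin{lem}\label{lemNash}
On the torus, let $v\in L^2_{\rm loc}([0,\infty);L^\infty)$ be divergence free, and let $b=b(t)\ge0$ be bounded and measurable. The solution of
\begin{equation}\label{zeq}
\partial_tz+v\cdot\nabla z-\Delta z+bz=\curl f,\qquad z(0)=0,
\end{equation}
satisfies $\|z(t)\|_q\le CqG$ for all $t\ge0$ and $2\le q<\infty$.
\end{lem}

\begin{proof}
Fix $T>0$ and a smooth $\varphi_0$ with $\|\varphi_0\|_{q'}\le1$. Extend $v$ and $b$ by zero to negative times. Let $\varphi$ solve
\[
\partial_s\varphi-v(T-s)\cdot\nabla\varphi-\Delta\varphi+b(T-s)\varphi=0,
\]
with initial value $\varphi_0$ minus its mean. Since $z$ has zero mean, duality gives $|\int z(T)\varphi_0|\le G\int_0^\infty\|\nabla\varphi\|_2\,\rd s$.

The equation for $\varphi$ contracts $L^1$ and $L^2$. The energy inequality and Nash's inequality $\|\varphi\|_2^2\le C\|\varphi\|_1\|\nabla\varphi\|_2$ give the $L^1\to L^2$ bound $Cs^{-1/2}$, whatever the drift. By interpolation, $\|\varphi(s)\|_2\le Cs^{1/q-1/2}$ for $s\le1$. Hence $\|\varphi(s)\|_2\le Ce^{-s}$ for $s\ge1$. Moreover, $\int_s^\infty\|\nabla\varphi\|_2^2\le\|\varphi(s)\|_2^2$. For $j\ge1$, the integral of $\|\nabla\varphi\|_2$ is therefore at most $C2^{-j/q}$ over $[2^{-j},2^{1-j}]$, and at most $Ce^{-j}$ over $[j,j+1]$. These bounds sum to at most $Cq$.
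\end{proof}

\begin{prop}\label{propAttr}
In the periodic case, every $u\in\mA$ satisfies
\[
\|\nabla u\|_q\le Cq^2G\quad(2\le q<\infty),\qquad\|u\|_\infty\le CG.
\]
\end{prop}

\begin{proof}
Take a complete trajectory in $\mA$ that passes through $u$ at time $0$. On $[-T,0]$, its vorticity is the sum of two terms. The first solves \eqref{zeq} with $b=0$, starting at time $-T$. The second solves the homogeneous equation, and its $L^2$ norm at time $0$ is at most $Ge^{-T}$. Letting $T\to\infty$ gives $\|\curl u\|_q\le CqG$, and both claims follow.
\end{proof}

\section{Discrete data assimilation algorithm}\label{secAlg}

Let $0=t_0<t_1<\cdots$, with $t_n\to\infty$ and $t_{n+1}-t_n\le\kappa$. As in \cite{FMT}, the linear operator $I_h$ on $L^2(\Omega)^2$ is always assumed to satisfy
\begin{align}
\|\varphi-I_h\varphi\|_2&\le c_0h\|\nabla\varphi\|_2,\tag{P1}\\
\|I_h\varphi\|_2&\le c_1\|\varphi\|_2.\tag{P2}
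\end{align}
For our sharpest result we also assume, on the torus, that
\begin{equation}
\|\varphi-I_h\varphi\|_s+h\|\nabla I_h\varphi\|_s\le c_2h\|\nabla\varphi\|_s\qquad\text{for }s=\tfrac43\text{ and }s=4.\tag{P3}
\end{equation}

The smoothed local averages in the Appendix of \cite{FMT}, taken on a square mesh, satisfy (P3) by Poincar\'e's inequality on patches of cells. The projection onto the Fourier modes with $\max(|k_1|,|k_2|)\le1/h$ satisfies (P3) by the theorems of M.~Riesz and Jackson. Thus cell averages and low Fourier modes can both be interpolated so that (P3) holds. The identity, which describes complete measurements, satisfies (P1)--(P3) for every $h$.

From now on, $u$ is a trajectory in $\mA$. We write $w=v-u$ and $w_n=w(t_n)$. On $[t_n,t_{n+1})$, the scheme and the equation for the error read
\begin{align}
v'+Av+B(v,v)&=f-\beta P(I_hw_n-\eta_n),\label{veq}\\
w'+Aw+N&=-\beta P(I_hw_n-\eta_n),\qquad N=B(v,w)+B(w,u).\label{weq}
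\end{align}
On each such interval, \eqref{veq} is a Navier-Stokes system with a constant force in $H$. Hence $v(0)=v_0\in H$ determines a unique global weak solution, which is strong if $v_0\in V$; see \cite[Section 3]{FMT}.

On the torus, if also $v_0\in W^{1,4}$, then $v$ is continuous with values in $W^{1,4}$. This follows from Duhamel's formula, since $B(v,v)$ is locally bounded in time with values in $L^{3/2}$ and $\|\nabla e^{-tA}g\|_4\le Ct^{-11/12}\|g\|_{3/2}$. The same holds for $u$.

\section{Asymptotic in time analysis}\label{secAsymp}

\subsection{The periodic case: estimates of the gradient}

We treat two cases together:
\begin{enumerate}[(a)]
\item $I_h$ is a general interpolant, and we set $p=r=2$ and $\ell=(\log(e+\beta))^{1/2}$;
\item $I_h$ also satisfies (P3), and we set $p=4/3$, $r=4$ and $\ell=1$.
\end{enumerate}

\begin{thm}\label{thmMain}
Assume periodic boundary conditions, and either {\rm(a)} or {\rm(b)}. Let $v_0\in V\cap W^{1,r}$, let $\|\nabla\eta_n\|_r\le E$ for all $n$, and put
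\begin{equation}\label{defU}
U=1+G+\|\nabla v_0\|_r+E.
\end{equation}
If $\beta\ge C\ell(1+G)$ and
\begin{equation}\label{cond}
\beta h^2\le c,\qquad\beta\kappa\le c,\qquad\kappa\beta^{1/2}\ell\,U\le c,
\end{equation}
then, for all $t\ge0$,
\begin{equation}\label{mainest}
\|\nabla w(t)\|_p\le C\exp\Big(\frac{C\ell^2G^2}{\beta}\Big)\Big(e^{-\beta t/8}\|\nabla w(0)\|_p+E\Big).
\end{equation}
In particular, if $E=0$, then $v-u\to0$ exponentially in $V$.
\end{thm}

We first rewrite the delayed feedback. For later use, we allow a splitting $\eta_n=\eta_n'+\eta_n''$ of the noise. Primes on $\eta_n$ do not denote derivatives.

\begin{lem}\label{lemDelay}
Assume that $\beta\ge1$, that $\beta\kappa\le1/2$, and that $\|\nabla u\|_r+\|\nabla v\|_r\le K$ on $[0,T]$. For $t\in[t_n,t_{n+1})\cap[0,T]$ and $s\in\{p,r\}$, put
\begin{gather*}
b(t)=\frac{\beta}{1-\beta(t-t_n)}\in[\beta,2\beta],\qquad X_s(t)=\sup_{[t_n,t]}\|\nabla w\|_s,\\
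\theta=\beta^{-1/2}+\beta^{1/2}h+(\beta\kappa)^{1/2}+\kappa\beta^{1/2}\ell K .
\end{gather*}
Then
\begin{equation}\label{rewrite}
\beta P(I_hw_n-\eta_n)=b(t)\big(w(t)-P\eta_n'+F(t)\big),
\end{equation}
where
\begin{equation}\label{Fsmall}
\beta^{1/2}\|F\|_s\le C\theta\big(X_s+\|\nabla\eta_n'\|_s\big)+C\beta^{1/2}\|\eta_n''\|_s .
\end{equation}
In case {\rm(b)}, if $\eta_n''=0$, then also $\|\nabla F\|_p\le C(X_p+\|\nabla\eta_n\|_p)$.
\end{lem}

\begin{proof}
Let $\sigma=\beta(t-t_n)$ and $e_n=P(I_hw_n-w_n-\eta_n'')$, and set
\[
y_n=P(I_hw_n-\eta_n)=w_n-P\eta_n'+e_n .
\]
By \eqref{weq},
\begin{equation}\label{rho}
\rho:=-\int_{t_n}^t(Aw+N)=w(t)-w_n+\sigma y_n .
\end{equation}
Therefore $(1-\sigma)y_n=w(t)-P\eta_n'+e_n-\rho$. This is \eqref{rewrite} with $F=e_n-\rho$. By (P1) or (P3), we have $\|e_n\|_s\le C(hX_s+\|\eta_n''\|_s)$.

Let $\delta=\max(\kappa^{1/2},\beta^{-1})$. We claim that
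\begin{equation}\label{Nbound}
\|J_\delta N\|_s\le C\ell K\|\nabla w\|_s .
\end{equation}
In case (b), this follows from the two estimates
\begin{align*}
\|N\|_4&\le C\big(\|v\|_\infty\|\nabla w\|_4+\|w\|_\infty\|\nabla u\|_4\big),\\
\|N\|_{4/3}&\le C\big(\|v\|_\infty\|\nabla w\|_{4/3}+\|w\|_4\|\nabla u\|_2\big).
\end{align*}
In case (a), take $q=4+\log\beta$, so that $\delta^{-2/q}\le e^2$ and $q\le C\ell^2$. Then
\[
\|J_\delta N\|_2\le C\delta^{-2/q}\|v\cdot\nabla w+w\cdot\nabla u\|_{2q/(q+2)}\le Cq^{1/2}K\|\nabla w\|_2 ,
\]
which proves the claim.

The first expression for $\rho$ in \eqref{rho} now gives
\[
\|J_\delta\rho\|_s\le C\kappa(\delta^{-1}+\ell K)X_s .
\]
The second expression, written as $\rho=[w(t)-w_n+\sigma(w_n-P\eta_n')]+\sigma e_n$, gives
\[
\|\rho-J_\delta\rho\|_s\le C\delta(X_s+\|\nabla\eta_n'\|_s)+\|e_n\|_s .
\]
Since $\beta^{1/2}(h+\delta+\kappa/\delta+\kappa\ell K)\le2\theta$, we obtain \eqref{Fsmall}. The last assertion follows from the second expression for $\rho$ and the gradient bound in (P3).
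\end{proof}

Next we bound the approximating solution. This step does not require any relation between $\beta$ and $G$.

\begin{lem}\label{lemApriori}
Suppose that $v_0\in V\cap W^{1,r}$ and that $\|\nabla\eta_n'\|_r+\beta^{1/2}\|\eta_n''\|_r\le E$ for all $n$. Let $U$ be given by \eqref{defU}. If $\beta\ge C$ and \eqref{cond} holds, then $\|\nabla v(t)\|_r\le C_0U$ for all $t\ge0$, where $C_0$ depends only on the interpolation constants.
\end{lem}

\begin{proof}
The constant $C_0\ge1$ is fixed at the end of the proof. Suppose that $\|\nabla v\|_r\le2C_0U$ on $[0,T]$. By Proposition \ref{propAttr}, Lemma \ref{lemDelay} applies with $K=CC_0U$. If $\beta$ is large and $c$ is small, in terms of $C_0$, then $\theta\le1$ and $\theta K\le U$. Hence $\beta^{1/2}\|F\|_r\le CU$, with $C$ independent of $C_0$.

Let $z$ solve \eqref{zeq}, with $b$ as in Lemma \ref{lemDelay}. Put $\omega=\curl u$ and $\zeta=\curl v-z$. By \eqref{veq} and \eqref{rewrite},
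\[
\partial_t\zeta+v\cdot\nabla\zeta-\Delta\zeta+b\zeta=b(\omega+\curl\eta_n')-b\curl F .
\]
We test this equation with $|\zeta|^{r-2}\zeta$, where $r\in\{2,4\}$. We integrate the last term by parts and absorb the factor containing $\nabla\zeta$ into the dissipation. For $y=\|\zeta\|_r$, this yields
\[
\frac1r(y^r)'+by^r\le CbUy^{r-1}+Cb^2\|F\|_r^2\,y^{r-2}\le\frac b2y^r+CbU^r .
\]
Thus $y\le CU$ on $[0,T]$. Together with Lemma \ref{lemNash}, this gives $\|\nabla v\|_r\le C_1U$ on $[0,T]$, with $C_1$ independent of $C_0$. Choose $C_0=\max(C_1,1)$. The lemma follows from the continuity of $\|\nabla v(t)\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We apply both lemmas with $\eta_n''=0$ and $K=CC_0U$. By the choice of the constants in the hypotheses, $\theta$ is as small as we wish. The vorticity error $\xi=\curl w$ satisfies
\begin{equation}\label{xieq}
\partial_t\xi+v\cdot\nabla\xi-\Delta\xi+b\xi=-w\cdot\nabla\omega+b\curl\eta_n-b\curl F .
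\end{equation}
Let $Z=\|\xi\|_p^p$, so that $X_p^p\le C\sup_{[t_n,t]}Z$. We claim that, on $(t_n,t_{n+1})$,
\begin{equation}\label{Zineq}
Z'+\beta Z\le a(t)Z+\frac\beta8\sup_{[t_n,t]}Z+C\beta E^p,\qquad a=\frac{C\ell^2}{\beta}\|Au\|_2^2 .
\end{equation}

\emph{Case {\rm(a)}.} We test \eqref{xieq} with $\xi$. Let $q=4+\log\beta$. Interpolation between $L^2$ and $L^4$ gives
\[
\|\xi\|_{2q/(q-2)}\le C\|\xi\|_2^{1-2/q}\|\nabla\xi\|_2^{2/q}\le C\big(\|\xi\|_2+\beta^{-1/2}\|\nabla\xi\|_2\big).
\]
Since $\|w\|_q\le C\ell\|\xi\|_2$ and $\|\nabla\omega\|_2=\|Au\|_2$, we have
\[
\Big|\int(w\cdot\nabla\omega)\xi\Big|\le\|Au\|_2\|w\|_q\|\xi\|_{2q/(q-2)}\le\frac14\|\nabla\xi\|_2^2+\Big(\frac\beta8+\frac{C\ell^2}\beta\|Au\|_2^2\Big)Z .
\]
The noise term is at most $\beta Z/8+C\beta E^2$. By \eqref{Fsmall}, the last term is at most
\[
b\|F\|_2\|\nabla\xi\|_2\le\tfrac12\|\nabla\xi\|_2^2+C\beta\theta^2(X_2+E)^2 .
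\]
This proves \eqref{Zineq} when $\theta$ is small.

\emph{Case {\rm(b)}.} Let $\varphi=|\xi|^{1/3}\sgn\xi$ and $\psi=|\varphi|\varphi$. Testing \eqref{xieq} with $\varphi$ gives, in the sense of distributions in time,
\begin{equation}\label{L43}
\frac34Z'+\frac34\|\nabla\psi\|_2^2+bZ\le\Big|\int(w\cdot\nabla\omega)\varphi\Big|+b\Big|\int\varphi\curl\eta_n\Big|+b\Big|\int\varphi\curl F\Big| .
\end{equation}
To justify this, replace $|\xi|^{4/3}$ by $(\xi^2+\epsilon^2)^{2/3}$ and let $\epsilon\to0$. The limit is legitimate because the right-hand side of \eqref{xieq} is locally integrable in time with values in $L^{4/3}$.

We have $\|\varphi\|_4=Z^{1/4}$ and $\|w\|_4\le CZ^{3/4}$. The first term on the right of \eqref{L43} is therefore at most
\[
\|w\|_4\|\nabla\omega\|_2\|\varphi\|_4\le C\|Au\|_2Z\le\Big(\frac\beta8+\frac C\beta\|Au\|_2^2\Big)Z .
\]
The second term is at most $\beta Z/8+C\beta E^{4/3}$.

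For the third term, note that $|x-y|^2\le2\big||x|x-|y|y\big|$ for real $x$ and $y$. Consequently, $\|\varphi(\cdot+y)-\varphi\|_4^4\le4|y|^2\|\nabla\psi\|_2^2$ for $y\in\mathbb R^2$. It follows that, for $0<d\le1$,
\[
\|\varphi-J_d\varphi\|_4+d\,\|\nabla J_d\varphi\|_4\le Cd^{1/2}\|\nabla\psi\|_2^{1/2}.
\]
Take $d=\theta\beta^{-1/2}$. We split $\varphi=(\varphi-J_d\varphi)+J_d\varphi$ and integrate by parts in the second piece. The two bounds on $F$ in Lemma \ref{lemDelay} give
\begin{align*}
b\Big|\int\varphi\curl F\Big|&\le C\beta\big(\|\nabla F\|_p+d^{-1}\|F\|_p\big)d^{1/2}\|\nabla\psi\|_2^{1/2}\\
&\le C\beta^{3/4}\theta^{1/2}(X_p+E)\|\nabla\psi\|_2^{1/2}\\
&\le\tfrac34\|\nabla\psi\|_2^2+C\beta\theta^{2/3}(X_p+E)^{4/3}.
\end{align*}
Again \eqref{Zineq} follows when $\theta$ is small.

\emph{Conclusion.} Let $g(t)=\exp(\beta t/2-\int_0^ta)$, and put $Y=gZ$ and $Y^*(t)=\sup_{[0,t]}Y$. For $s\in[t_n,t]$ we have $g(t)/g(s)\le e^{\beta\kappa/2}\le2$. So \eqref{Zineq} implies
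\[
Y'+\frac\beta2Y\le\frac\beta4Y^*+C\beta E^pg .
\]
Integration gives $Y(t)\le Y(0)+\frac12Y^*(t)+C\beta E^p\int_0^tg$. The right-hand side is nondecreasing in $t$, and hence
\[
Z(t)\le\frac{2Z(0)}{g(t)}+C\beta E^p\int_0^t\frac{g(s)}{g(t)}\,\rd s .
\]
By \eqref{enstrophy} and the hypothesis $\beta\ge C\ell G$, we have
\[
\int_s^ta\le\Gamma+\frac\beta4(t-s),\qquad\Gamma=\frac{C\ell^2G^2}\beta .
\]
Thus $g(s)/g(t)\le e^{\Gamma}e^{-\beta(t-s)/4}$, which proves \eqref{mainest}. In case (b), convergence in $V$ follows from Lemma \ref{lemApriori} and the inequality $\|\nabla w\|_2^2\le\|\nabla w\|_{4/3}\|\nabla w\|_4$.
\end{proof}

\begin{rmk}
If $\beta\gtrsim G^2\log(e+G)$, the exponential factor in \eqref{mainest} is bounded by a constant. For $G\ge1$, and up to the values of the constants, case (a) therefore contains the periodic case of \cite[Theorem 4.2]{FMT}.
\end{rmk}

\subsection{Estimates in the energy norm}

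We now allow noise in $L^2$ and both boundary conditions. Only (P1) and (P2) are assumed.

\begin{thm}\label{thmEnergy}
Suppose that $\|\eta_n\|_2\le E_0$ for all $n$.
\begin{enumerate}[{\rm(i)}]
\item In the periodic case, let $v_0\in V$ and $\beta\ge C(1+G)\log^2(e+G)$. Assume \eqref{cond} with $\ell=(\log(e+\beta))^{1/2}$ and $U=1+G+\|\nabla v_0\|_2+\beta^{1/2}E_0$. Then, for all $t\ge0$,
\begin{equation}\label{L2est}
\|w(t)\|_2\le C\big(e^{-\beta t/8}\|w(0)\|_2+E_0\big).
\end{equation}
\item In the no-slip case, let $v_0\in H$ and $U_0=1+G+\|v_0\|_2+E_0$. Assume that
\[
\beta\ge C(1+G^2),\qquad\beta h^2\le c,\qquad\beta\kappa U_0\le c .
\]
Then \eqref{L2est} holds with an additional factor $e^{CG^2}$ on the right-hand side. This factor can be omitted if also $\beta\ge CM_1^2$.
\end{enumerate}
\end{thm}

The proof is based on an estimate over a single time step.

\begin{lem}\label{lemStep}
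Let $w$ solve \eqref{weq}, with $\|\eta_n\|_2\le E_0$. Suppose that on $[t_n,t_{n+1}]$, for some integrable $a\ge0$ and some constant $\Lambda\ge1$,
\begin{equation}\label{Nhyp}
\begin{split}
|\langle N,w\rangle|&\le\tfrac14\|\nabla w\|_2^2+a\|w\|_2^2,\\
\|N\|_{V'}^2&\le\Lambda^2\big(\|\nabla w\|_2^2+(\beta+a)\|w\|_2^2\big).
\end{split}
\end{equation}
Suppose also that $\beta h^2\le c$ and $\Lambda\beta\kappa\le c$. For $t\in[t_n,t_{n+1}]$, put $\sigma=\beta(t-t_n)$ and $\alpha=\int_{t_n}^ta$. Then
\begin{equation}\label{step}
\|w(t)\|_2^2\le e^{C\alpha-\sigma/2}\big(\|w_n\|_2^2+C\sigma E_0^2\big).
\end{equation}
\end{lem}

\begin{proof}
All integrals and suprema below are taken over $[t_n,t]$. Put
\[
m=\sup\|w\|_2,\qquad D=\int\|\nabla w\|_2^2,\qquad Q=\|w_n\|_2^2+\sigma E_0^2 .
\]
The energy equality gives $\frac{\rd}{\rd s}\|w\|_2\le a\|w\|_2+\beta(c_1\|w_n\|_2+E_0)$. Hence
\begin{equation}\label{crude}
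m^2\le e^{2\alpha+C\sigma}Q .
\end{equation}
Let $\gamma\in(0,1)$ be a small constant, to be chosen below. If $\alpha\ge\gamma\sigma$, then \eqref{crude} already implies \eqref{step}. We may therefore assume that $\alpha<\gamma\sigma$, and then $m^2\le CQ$.

We first bound $O=\sup\|w-w_n\|_2$. Choose $s_*\in[t_n,t]$ with $\|\nabla w(s_*)\|_2^2\le D/(t-t_n)$, and put $w_*=w(s_*)$. Then $\int\|\nabla(w-w_*)\|_2^2\le4D$. We test \eqref{weq} with $w-w_*$ and integrate from $s_*$ in both directions. This gives
\[
\sup\|w-w_*\|_2^2\le4D^{1/2}\Big(\int\|Aw+N\|_{V'}^2\Big)^{1/2}+2\sigma\big(c_1\|w_n\|_2+E_0\big)\sup\|w-w_*\|_2 .
\]
By \eqref{Nhyp}, the integral on the right is at most $C\Lambda^2(D+\sigma Q)$. Therefore
\begin{equation}\label{osc}
O^2\le C\Lambda(D+\sigma Q).
\end{equation}

Next, write $I_hw_n=w-(w-I_hw)-I_h(w-w_n)$. By (P1), (P2) and Young's inequality,
\[
-2\beta\int(I_hw_n-\eta_n,w)\le-\frac32\beta\int\|w\|_2^2+C\beta h^2D+C\sigma(O^2+E_0^2).
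\]
We also have $\frac32\|w\|_2^2\ge\|w_n\|_2^2-3O^2$. The energy equality, \eqref{Nhyp} and \eqref{osc} now yield
\[
\|w(t)\|_2^2+\Big(\frac32-C\beta h^2-C\Lambda\sigma\Big)D\le\big(1-\sigma+C\gamma\sigma+C\Lambda\sigma^2\big)\|w_n\|_2^2+C\sigma E_0^2 .
\]
For small $\gamma$ and $c$, we obtain $\|w(t)\|_2^2\le(1-\sigma/2)\|w_n\|_2^2+C\sigma E_0^2$. This implies \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEnergy}]
Suppose that Lemma \ref{lemStep} applies on every step up to time $t$. Suppose also that, with the constant $C$ of \eqref{step}, we have $C\int_s^ta\le\Gamma+\beta(t-s)/4$ for all $s\le t$. We iterate \eqref{step} and compare the resulting sum with $\beta\int_0^te^{-\beta(t-s)/4}\rd s\le4$. The result is
\begin{equation}\label{iter}
\|w(t)\|_2^2\le e^{\Gamma}\big(e^{-\beta t/4}\|w(0)\|_2^2+CE_0^2\big).
\end{equation}
It remains to verify these assumptions. Note that $\langle N,w\rangle=\langle B(w,u),w\rangle$.

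(i) Lemma \ref{lemApriori}, with $r=2$ and $\eta_n'=0$, gives $\|\nabla w\|_2\le CU$. By Proposition \ref{propAttr},
\[
\|N\|_{V'}\le2\|u\|_\infty\|w\|_2+\|w\|_4^2\le CU\|w\|_2 .
\]
We may thus take $\Lambda=C(1+\beta^{-1/2}U)$, and $\Lambda\beta\kappa$ is small by \eqref{cond}. With $q=2+\log(1+G)$, Proposition \ref{propAttr} also gives
\begin{align*}
|\langle N,w\rangle|\le\|\nabla u\|_q\|w\|_{2q'}^2&\le Cq^2G\,\|w\|_2^{2-2/q}\|\nabla w\|_2^{2/q}\\
&\le\tfrac14\|\nabla w\|_2^2+C(q^2G)^{q/(q-1)}\|w\|_2^2 .
\end{align*}
Since $(q^2G)^{1/(q-1)}\le C$, we may take $a=CG\log^2(e+G)$ and $\Gamma=0$.

(ii) We first show that $\|v\|_2\le CU_0$. Equation \eqref{veq} has the form \eqref{weq}, with $v$ in place of $w$, with $N=B(v,v)$, and with the noise
\[
\tilde\eta_n=I_hu(t_n)+\eta_n+\beta^{-1}f,\qquad\|\tilde\eta_n\|_2\le CU_0 .
\]
Here \eqref{Nhyp} holds with $a=0$ and $\Lambda=C(1+\sup_{[t_n,t_{n+1}]}\|v\|_2)$.

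We argue by induction on $n$. Suppose that Lemma \ref{lemStep} applies to $v$ on all steps before $t_n$. Then \eqref{iter}, with $\Gamma=0$, gives $\|v(t_n)\|_2\le CU_0$, where $C$ does not depend on $n$. Estimate \eqref{crude} does not use the condition on $\Lambda$, so it gives $\|v\|_2\le CU_0$ on $[t_n,t_{n+1}]$. Since $\beta\kappa U_0\le c$, the lemma applies on this step too. This completes the induction.

Now $\|u\|_2+\|w\|_2\le CU_0$. For the error $w$, Ladyzhenskaya's inequality gives
\begin{align*}
|\langle N,w\rangle|&\le C\|\nabla u\|_2\|w\|_2\|\nabla w\|_2,\\
\|N\|_{V'}^2&\le C\big(\|u\|_2\|\nabla u\|_2+\|w\|_2\|\nabla w\|_2\big)\|w\|_2\|\nabla w\|_2\\
&\le C\big(U_0^2\|\nabla w\|_2^2+\|\nabla u\|_2^2\|w\|_2^2\big).
\end{align*}
So \eqref{Nhyp} holds with $\Lambda=CU_0$ and $a=C\|\nabla u\|_2^2$. By \eqref{energy}, we may take $\Gamma=CG^2$. If $\beta\ge CM_1^2$, we may take $\Gamma=0$.
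\end{proof}

\begin{rmk}
The stationary statistics are recovered in the same range of parameters. In the setting of Theorem \ref{thmEnergy}(i), both $u$ and $v$ remain in a ball of $V$ of radius $CU$. Let $\Phi$ be Lipschitz on this ball with respect to the $L^2$ norm, with constant $L_\Phi$. Then \eqref{L2est} gives
\[
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\big(\Phi(v(t))-\Phi(u(t))\big)\,\rd t\Big|\le CL_\Phi E_0 .
\]
This extends the periodic case of \cite[Theorem 5.1]{FMT}.
\end{rmk}

\section{Optimality of the conditions}\label{secSharp}

In this section the boundary conditions are periodic, the measurements are exact, and all constants are absolute. Let $u$ be a smooth steady solution, so that $u\in\mA$. The linearization of the scheme at $u$ is
\begin{equation}\label{lin}
w'=\mL w-\beta PI_hw(t_n),\qquad\mL w=-Aw-B(u,w)-B(w,u).
\end{equation}
We say that the scheme is \emph{unstable} at $u$ if \eqref{lin} has a solution with smooth initial value that is unbounded in $L^2$. Since \eqref{lin} is real, it suffices to find a complex solution with this property.

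Instability excludes every estimate of the form $\sup_t\|v(t)-u\|_2\le K\|\nabla(v_0-u)\|_4$ for $v_0$ near $u$. Indeed, if $v_0=u+sw(0)$ and $s\to0$, then $(v(t)-u)/s$ converges in $L^2$ to the solution of \eqref{lin}, for each $t$. In particular, instability excludes \eqref{mainest} and \eqref{L2est}, whatever the constants in them.

\begin{thm}\label{thmSharp}
There is an absolute constant $C$ for which the following statements hold. All interpolants in them satisfy {\rm(P1)--(P3)} with absolute constants.
\begin{enumerate}[{\rm(i)}]
\item For every $\beta>0$, there is a steady solution with $G\le C(1+\beta)$ at which the scheme with $I_h=\Id$ is unstable, for all observation times.
\item For every $h\le1$, there are a steady solution with $G\le Ch^{-2}$ and an orthogonal projection $I_h$ for which the scheme is unstable, for all $\beta$ and all observation times.
\item If $h\le1$ and $\beta h^2>4$, there is an interpolant for which the scheme is unstable at $u=0$, with $f=0$.
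\item Let $I_h=\Id$, $t_n=n\kappa$ and $\beta\ge C$. If $\beta\kappa\ge3$, the scheme is unstable at $u=0$, with $f=0$. If $\beta\kappa<3$, it is unstable at a steady solution with $G\le C/(\kappa\beta^{1/2})$.
\end{enumerate}
\end{thm}

To combine this with Theorem \ref{thmMain}, fix $c_0$, $c_1$, $c_2$ at least as large as these absolute constants. Consider all forces with $\|f\|_2\le G$, all trajectories in their attractors, all interpolants satisfying (P1)--(P3), and all observation times with steps at most $\kappa$. Call $(\beta,h,\kappa)$ \emph{admissible for $G$} if, in each of these cases, there is a $K$ such that
\[
\|w(t)\|_2\le Ke^{-t/K}\|\nabla w(0)\|_4\quad\text{for all }t\ge0,\qquad\text{whenever }\|\nabla w(0)\|_4\le1 .
\]
Theorems \ref{thmMain}(b) and \ref{thmSharp} immediately give the following.

\begin{cor}\label{corSharp}
Let $G\ge C$ and $h\le1$. The triple $(\beta,h,\kappa)$ is admissible for $G$ if \eqref{four} holds. It is admissible only if
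\[
\beta\ge cG,\qquad\beta h^2\le4,\qquad\beta\kappa<3,\qquad\kappa\beta^{1/2}G\le C .
\]
In particular, the supremum of the admissible $h$ is comparable to $G^{-1/2}$, and that of the admissible $\kappa$ is comparable to $G^{-3/2}$. The two orders are attained together, with $\beta$ comparable to $G$.
\end{cor}

The proof of Theorem \ref{thmSharp} uses two eigenvalues of $\mL$. One has a large real part, and the other has a large imaginary part.

\subsection{A small unstable vortex}

We use the following form of Vishik's theorem \cite{Vishik}, due to Castro, Faraco, Mengual and Solera \cite[Section 2]{CFMS}. There are a radial function $\varpi\in C_c^\infty(\mathbb R^2)$ of zero mean, a number $\lambda_0$ with $\re\lambda_0>0$, and a nonzero $\xi_0\in L^2(\mathbb R^2)$ such that
\begin{equation}\label{vishik}
\lambda_0\xi_0+\Theta\cdot\nabla\xi_0+(S\xi_0)\cdot\nabla\varpi=0 .
\end{equation}
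Here $S=\nabla^\perp\Delta^{-1}$ is the Biot-Savart operator and $\Theta=S\varpi$. Since $\varpi$ is radial and has zero mean, $\Theta$ is a smooth, compactly supported steady Euler flow.

\begin{lem}\label{lemVortex}
For every $R\ge R_0$, where $R_0\ge1$ is absolute, there is a smooth steady solution with $G\le CR^2$ for which $\mL$ has an eigenvalue with real part at least $cR^2$. Moreover, a corresponding eigenfunction is annihilated by a real orthogonal projection that satisfies {\rm(P1)--(P3)} with $h=1/R$ and absolute constants.
\end{lem}

\begin{proof}
\emph{Step 1: persistence of the eigenvalue.} Let $\mD$ be an open disc centered at $0$ that contains the support of $\Theta$. Let $\mathcal X$ be the space of functions in $L^2(\mD)$ with zero mean, extended by zero. For large $R$, we regard $\mD$ as a subset of $\mathbb T_R=(\mathbb R/2\pi R\mathbb Z)^2$, and we denote by $S_R$ the Biot-Savart operator of $\mathbb T_R$. For $\re\lambda>0$ and $\varepsilon>0$, define operators on $\mathcal X$ by
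\begin{align*}
K(\lambda)g&=-\nabla\varpi\cdot S(\lambda+\Theta\cdot\nabla)^{-1}g,\\
K_{\varepsilon,R}(\lambda)g&=-\nabla\varpi\cdot S_R(\lambda+\Theta\cdot\nabla-\varepsilon\Delta)^{-1}g .
\end{align*}
These operators are compact and depend analytically on $\lambda$. By \eqref{vishik}, the function $-\nabla\varpi\cdot S\xi_0$ is a nonzero fixed point of $K(\lambda_0)$. Also, $\|K(\lambda)\|\to0$ as $\re\lambda\to\infty$. By the analytic Fredholm theorem, there is a closed disc $\mathcal O\subset\{\re\lambda>0\}$, centered at $\lambda_0$, on whose boundary $\Id-K$ is invertible.

We claim that $K_{\varepsilon,R}\to K$ in norm, uniformly on $\mathcal O$, as $\varepsilon\to0$ and $R\to\infty$. Since $K$ is compact, it suffices to prove the following. If $\varepsilon_j\to0$, $R_j\to\infty$, $\lambda_j\to\lambda$ in $\mathcal O$ and $g_j\rightharpoonup g$ in $\mathcal X$, then $K_{\varepsilon_j,R_j}(\lambda_j)g_j\to K(\lambda)g$ strongly.

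Let $\xi_j=(\lambda_j+\Theta\cdot\nabla-\varepsilon_j\Delta)^{-1}g_j$. Kato's inequality gives
\[
(\re\lambda_j)|\xi_j|+\Theta\cdot\nabla|\xi_j|-\varepsilon_j\Delta|\xi_j|\le|g_j| .
\]
This and the energy estimate bound $\xi_j$ in $L^1\cap L^2$. Testing the inequality with a smooth $\chi\ge0$ that vanishes on $\mD$ and equals $1$ outside $2\mD$, we find that $\int_{\mathbb T_{R_j}\setminus2\mD}|\xi_j|\le C\varepsilon_j$. Every local weak limit of $\xi_j$ is an $L^2$ solution of $(\lambda+\Theta\cdot\nabla)\xi=g$. This solution is unique and is supported in $\overline{\mD}$.

On the fundamental cell centered at $0$, the kernel of $S_R$ equals $x^\perp/(2\pi|x|^2)+O(1/R)$. Hence the part of $\xi_j$ outside $2\mD$ contributes $o(1)$ to $S_{R_j}\xi_j$, uniformly on $\mD$. Since $S:L^2(2\mD)\to L^2(\mD)$ is compact, it follows that $S_{R_j}\xi_j\to S\xi$ in $L^2(\mD)$. This proves the claim.

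Suppose that $\Id-K_{\varepsilon,R}$ were invertible on all of $\mathcal O$, along a sequence with $\varepsilon\to0$ and $R\to\infty$. The inverses would be uniformly bounded on $\partial\mathcal O$, and then at $\lambda_0$ by the maximum principle. So $\Id-K(\lambda_0)$ would be injective, which is false. We can therefore fix $\varepsilon>0$ and $R_0$ such that, for each $R\ge R_0$, the operator $K_{\varepsilon,R}(\lambda)$ has a nonzero fixed point $g$ for some $\lambda\in\mathcal O$. The velocity $W_1=S_R(\lambda+\Theta\cdot\nabla-\varepsilon\Delta)^{-1}g$ is nonzero, and it satisfies $LW_1=\lambda W_1$ on $\mathbb T_R$, where
\[
LW=\varepsilon\Delta W-P\dv\Sigma(W),\qquad\Sigma(W)=\Theta\otimes W+W\otimes\Theta .
\]

\emph{Step 2: bounds uniform in $R$.} Normalize $\|W_1\|_2=1$. If $\overline{W_1}$ is not a multiple of $W_1$, complete $W_1$ to an orthonormal basis $W_1,W_2$ of the span of $W_1$ and $\overline{W_1}$. Then $LW_2=\bar\lambda W_2+\mu W_1$ for some $\mu\in\mathbb C$. Otherwise, omit $W_2$ in what follows.

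Since $\re(LW_j,W_j)=\re\lambda>0$, we have $\varepsilon\|\nabla W_j\|_2^2\le C$. Hence $\mu=(LW_2,W_1)$ is bounded. Also, $\Sigma(W_j)$ is supported in $\mD$, so it is bounded in $L^q$ for each $q<\infty$. Letting $P$ act on the columns of matrices, we have $W_j=\dv Z_j$, where
\[
Z_1=-(\lambda-\varepsilon\Delta)^{-1}P\Sigma(W_1),\qquad Z_2=-(\bar\lambda-\varepsilon\Delta)^{-1}\big(P\Sigma(W_2)+\mu Z_1\big).
\]
By Mikhlin's multiplier theorem, $Z_j$ is bounded in $W^{2,q}(\mathbb T_R)$ for $q\in\{4/3,2,4\}$, uniformly in $R$.

\emph{Step 3: rescaling.} On $\Omega$, put $u(x)=\varepsilon^{-1}R\,\Theta(Rx)$ and $\phi_j(x)=RW_j(Rx)$. Then $B(u,u)=0$, so $u$ is a steady solution for the force $f=-\Delta u$, and $G=CR^2$. The $\phi_j$ are orthonormal, and $\mL\phi_1=\varepsilon^{-1}R^2\lambda\phi_1$.

Let $\Pi$ be the orthogonal projection onto the span of the $\phi_j$. It is real, because this span is invariant under conjugation. For $s\in\{4/3,2,4\}$, Step 2 gives
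\[
|(\varphi,\phi_j)|\le CR^{-2/s'}\|\nabla\varphi\|_s,\qquad\|\phi_j\|_s+R^{-1}\|\nabla\phi_j\|_s\le CR^{1-2/s}.
\]
Thus $R\|\Pi\varphi\|_s+\|\nabla\Pi\varphi\|_s\le C\|\nabla\varphi\|_s$. The projection $\Id-\Pi$ therefore has the required properties.
\end{proof}

\subsection{A wave carried by a shear flow}

The next eigenvalue belongs to a wave concentrated where a Kolmogorov flow is fastest. It comes from the complex harmonic oscillator (see \cite{Davies}), by a standard semiclassical argument.

\begin{lem}\label{lemShear}
Let $u=(M\cos x_2,0)$, which is a steady solution for $f=u$, with $G=\sqrt2\pi M$. Let $k\ge1$ be an integer with $kM\ge C$ and $M\le ck^3$. Then $\mL$ has an eigenvalue $\lambda$ such that
\[
|\lambda+k^2+ikM|\le C(kM)^{1/2}.
\]
\end{lem}

\begin{proof}
For a vorticity of the form $e^{ikx_1}g(x_2)$, the eigenvalue problem is
\[
\lambda g=g''-k^2g-ikM\cos x_2\,\big(g-(k^2-\partial_2^2)^{-1}g\big).
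\]
Put $\delta=(kM)^{-1/4}$ and $x_2=\delta z$. The equation then says that $-\delta^2(\lambda+k^2+ikM)$ is an eigenvalue of
\[
\mathcal H_\delta=-\partial_z^2-i\delta^{-2}(1-\cos\delta z)+\mathcal R,\qquad\|\mathcal R\|_{L^2\to L^2}\le(M/k^3)^{1/2}.
\]
This operator acts on periodic functions on $(-\pi/\delta,\pi/\delta)$. We regard $(\mathcal H_\delta+1)^{-1}$ as an operator on $L^2(\mathbb R)$, by restriction and extension by zero.

On this interval, $\delta^{-2}(1-\cos\delta z)\ge2z^2/\pi^2$. Suppose that $\|\mathcal R\|$ is small and that $(\mathcal H_\delta+1)g=\varphi$. The real and imaginary parts of the energy identity give
\[
\|g'\|_2+\|g\|_2+\|zg\|_2\le C\|\varphi\|_2,
\]
with all norms taken on the interval. Now let $\delta\to0$, $\|\mathcal R\|\to0$ and $\varphi_j\rightharpoonup\varphi$ along a sequence. By this bound, the solutions $g_j$ are precompact in $L^2(\mathbb R)$. Every limit lies in the form domain of $\mathcal H=-\partial_z^2-iz^2/2$ and solves $(\mathcal H+1)g=\varphi$. This solution is unique by the Lax-Milgram theorem. Consequently, $(\mathcal H_\delta+1)^{-1}$ converges in norm to the compact operator $(\mathcal H+1)^{-1}$.

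The operator $\mathcal H$ has the eigenvalue $\mu_0=e^{-i\pi/4}/\sqrt2$, with eigenfunction $e^{-\mu_0z^2/2}$. Nonzero eigenvalues of compact operators persist under perturbations of small norm. So $\mathcal H_\delta$ has an eigenvalue within distance $1$ of $\mu_0$ whenever $\delta$ and $\|\mathcal R\|$ are small. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmSharp}}

Suppose that $\mL\phi=\lambda\phi$ and $I_h\phi=\iota\phi$, with $\lambda\neq0$. Then \eqref{lin} has the solution $w=y(t)\phi$, where
\begin{equation}\label{mult}
y(t_{n+1})=m_n\,y(t_n),\qquad m_n=e^{\lambda\tau_n}-\iota\beta\,\frac{e^{\lambda\tau_n}-1}{\lambda},\qquad\tau_n=t_{n+1}-t_n .
\end{equation}

(i) Apply Lemma \ref{lemVortex} with $R=C(1+\beta)^{1/2}$, so that $a:=\re\lambda>\beta$. Here $\iota=1$, and
\[
|m_n|\ge e^{a\tau_n}-\beta\int_0^{\tau_n}e^{as}\,\rd s=1+\Big(1-\frac\beta a\Big)(e^{a\tau_n}-1)\ge1+(a-\beta)\tau_n .
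\]
Since $\sum\tau_n=\infty$, the solution is unbounded.

(ii) Apply Lemma \ref{lemVortex} with $R=R_0/h$, and let $I_h$ be the projection given there. Then $\iota=0$, and $e^{\lambda t}\phi$ solves \eqref{lin}.

(iii) Let $k=\lceil1/h\rceil$, so that $k^2<\beta$, and let $\phi=(\sin kx_2,0)$. Take $I_h=\Id-2\Pi$, where $\Pi$ is the orthogonal projection onto $\phi$. One integration by parts gives (P1)--(P3). Here $\lambda=-k^2$ and $\iota=-1$, so that
\[
m_n=1+\Big(\frac\beta{k^2}-1\Big)(1-e^{-k^2\tau_n}).
\]
Since $\tau_n\le\kappa$ and $\sum\tau_n=\infty$, the product of the $m_n$ diverges.

(iv) Suppose first that $\beta\kappa\ge3$ and $\beta\ge3$. Take $u=0$ and $\phi=(\sin x_2,0)$. Then $m_n=e^{-\kappa}-\beta(1-e^{-\kappa})$, which is less than $-1$ exactly when $\beta\tanh(\kappa/2)>1$. This holds, because
\[
\beta\tanh\frac\kappa2\ge\beta\tanh\frac3{2\beta}\ge3\tanh\frac12>1 .
\]

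Now suppose that $\sigma:=\beta\kappa<3$. If $\kappa\le\beta^{-3/2}$, then $\beta\le1/(\kappa\beta^{1/2})$, and the claim follows from (i). So let $\kappa>\beta^{-3/2}$. For a small absolute constant $\gamma>0$, and for $\beta$ large in terms of $\gamma$, set
\[
k=\lfloor\gamma\beta^{1/2}\rfloor,\qquad M=\frac{3\pi}{2k\kappa}\le\frac{C}{\gamma\kappa\beta^{1/2}} .
\]
Then $kM\ge\pi\beta/2$ and $M/k^3\le C\gamma^{-4}\beta^{-1/2}$. So Lemma \ref{lemShear} applies, and it provides an eigenvalue with
\[
\kappa\lambda=-\frac{3\pi i}2+z,\qquad|z|\le\kappa k^2+C\kappa^{1/2}\le\sigma\big(\gamma^2+C\beta^{-1/4}\big)\le2\gamma^2\sigma .
\]
By \eqref{mult},
\[
m_n=e^{\kappa\lambda}-\sigma\,\frac{e^{\kappa\lambda}-1}{\kappa\lambda}=i+\frac{2\sigma}{3\pi}(1+i)+O(|z|).
\]
For small $\gamma$, we get $|m_n|\ge\im m_n\ge1+\sigma/(3\pi)$. Thus the scheme is unstable at the shear flow of Lemma \ref{lemShear}, whose Grashof number is at most $C/(\kappa\beta^{1/2})$. \qed

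\end{document}
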